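\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Ot}{\tilde O}
\newcommand{\rd}{\bar d}
\newcommand{\eps}{\varepsilon}

\title{A Nearly Optimal Combinatorial Algorithm for\\ Directed Dual-Failure Replacement Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the dual-failure replacement paths problem in unweighted directed graphs with $n$ vertices and $m$ edges, and give a randomized combinatorial algorithm that runs in $\Ot(mn^{2/3}+n^2)$ time. The best previous bound was $\Ot(n^{11/4})$, due to Harada and Terao (2026). On dense graphs our bound is $\Ot(n^{8/3})$, which answers an open question of Vassilevska Williams, Woldeghebriel, and Xu [FOCS'22].

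The running time is nearly optimal at every density. The term $n^2$ is the size of the output. For $m\ge n^{4/3}$, where the other term dominates, we show that combinatorial algorithms need $mn^{2/3-o(1)}$ time under the combinatorial Boolean Matrix Multiplication (BMM) conjecture.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an unweighted directed graph with $n$ vertices and $m$ edges, and let $s,t\in V$. The replacement paths (RP) problem asks for the $s$--$t$ distance after the failure of any one edge. The dual-failure replacement paths (2-FRP) problem asks for this distance after the failure of any two edges. As usual, we call an algorithm \emph{combinatorial} if it does not use fast matrix multiplication, and $\Ot(\cdot)$ hides polylogarithmic factors.

The combinatorial complexity of RP is settled. Roditty and Zwick~\cite{RZ12} solved it in $\Ot(m\sqrt n)$ time, and Harada and Terao~\cite{HT26a} did so deterministically in $O(m\sqrt n)$ time. A polynomial improvement would refute the combinatorial BMM conjecture~\cite{VW18}.

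For 2-FRP, Vassilevska Williams, Woldeghebriel, and Xu~\cite{VWX22} gave an $\Ot(n^3)$-time algorithm, which also handles weights. They proved a conditional lower bound of $n^{8/3-o(1)}$ for combinatorial algorithms on unweighted graphs, and asked whether $\Ot(n^{8/3})$ time can be achieved. Chechik and Zhang~\cite{CZ24} obtained $\Ot(n^{3-1/18})$ time, and Harada and Terao~\cite{HT26a} improved this to $\Ot(n^{3-1/4})$.

\subsection{Our Results}

We close the remaining gap; see Table~\ref{tab}.

\begin{theorem}\label{thm:main}
2-FRP on unweighted directed graphs can be solved with high probability by a randomized combinatorial algorithm in $\Ot(mn^{2/3}+n^2)$ time.
\end{theorem}

This bound is also below those of the known algorithms that use fast matrix multiplication. The term $n^2$ is the output size, even when $m=O(n)$, and it dominates when $m\le n^{4/3}$. For all larger $m$ we prove a matching lower bound, whose case $\alpha=2$ is the bound of~\cite{VWX22}.

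\begin{theorem}\label{thm:lower}
Fix $\alpha\in[4/3,2]$ and $\epsilon>0$. Under the combinatorial BMM conjecture, no combinatorial algorithm solves 2-FRP on unweighted directed graphs with $O(n^\alpha)$ edges in $O(n^{\alpha+2/3-\epsilon})$ time.
\end{theorem}

\begin{table}[t]
\centering
\caption{2-FRP on unweighted directed graphs. Bounds marked with $\dagger$ hold for combinatorial algorithms under the combinatorial BMM conjecture.}\label{tab}
\begin{tabular}{lll}
\toprule
\textbf{Type} & \textbf{Bound} & \textbf{Reference}\\
\midrule
algebraic, rand. & $\Ot(n^{2.8716})$ & \cite{CZ24}\\
combinatorial, det. & $O(n^3)$ & \cite{VWX22,HT26b}\\
combinatorial, rand. & $\Ot(n^{3-1/18})$ & \cite{CZ24}\\
combinatorial, rand. & $\Ot(n^{3-1/4})$ & \cite{HT26a}\\
combinatorial, rand. & $\Ot(mn^{2/3}+n^2)$ & Theorem~\ref{thm:main}\\
\midrule
lower bound$^\dagger$ & $n^{8/3-o(1)}$ & \cite{VWX22}\\
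lower bound$^\dagger$ & $mn^{2/3-o(1)}$ for $m\ge n^{4/3}$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

The algorithm of~\cite{HT26a} spends $n^{11/4}$ time both when one failure lies on the shortest $s$--$t$ path and when both do, so each case needs a new idea. For the first case we maintain dominator forests for nearly shortest paths, and we speed up the multiple source algorithm of Harada and Izumi~\cite{HI26} when only some targets are needed. For the second case we show that the relevant distance matrices have sparse factorizations, so that their min-plus product is cheap to compute.

\subsection{Additional Related Work}

Single source replacement paths can be computed in $\Ot(m\sqrt n+n^2)$ time~\cite{CM20}. With $\sigma$ sources, the bound is $\Ot(m\sqrt{\sigma n}+\sigma n^2)$, for undirected graphs by~\cite{GJM20} and for directed graphs by~\cite{HI26}. Nogler and Vassilevska Williams~\cite{NV26} reduced undirected 2-FRP to the single source problem. For $f\ge3$ failures, Harada and Terao~\cite{HT26b} recently obtained $\Ot(n^f)$ time on weighted directed graphs, which nearly matches the output size. The exponent $2/3$ also appears in the size $\Theta(n^{5/3})$ of dual-failure BFS structures~\cite{Par15,GK17}.

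\section{Preliminaries}

\subsection{Notation}

The graph $G$ is simple. We delete all vertices that lie on no $s$--$t$ walk. Fix a shortest $s$--$t$ path $\pi=\langle v_0,\dots,v_k\rangle$, and put $e_i=(v_i,v_{i+1})$ and $H=G\setminus E(\pi)$. We write $\pi[a,b]$ for the subpath from $v_a$ to $v_b$, which is empty if $a>b$. The graph $H+\gamma$ is $H$ together with the edges of a path $\gamma$. For any other path $\rho$, its subpath between vertices $x$ and $y$ is $\rho[x,y]$, and its length is $|\rho|$.

Let $\ell(v)=\dist_G(s,v)$ and $\ell'(v)=k-\dist_G(v,t)$. Both functions increase by at most one along every edge. Moreover, $\ell'\le\ell$ and $\ell(v_a)=\ell'(v_a)=a$.

A \emph{$\lambda$-sample} of a set $U$ contains each element independently with probability $\min\{1,C\log n/\lambda\}$, for a large constant $C$. With high probability it has $\Ot(1+|U|/\lambda)$ elements, and it meets each of polynomially many subsets of size at least $\lambda$ that are fixed in advance. We assume throughout that these events occur.

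\subsection{Profiles and the Output}

A \emph{profile} is a function on edges, stored as a default value and a dictionary of the edges whose value is larger. Its \emph{size} is the number of these exceptional edges. For example, $e\mapsto\dist_{D\setminus e}(x,y)$ is a profile whose exceptional edges lie on one shortest path.

The sum and the minimum of two profiles can be computed in time nearly linear in their sizes. The size of a sum is at most the sum of the sizes. The size of a minimum is at most the larger size, because each of its exceptional edges is exceptional for the profile with the smaller default value.

Our output consists of the values $\dist_{G\setminus\{e_i,e_j\}}(s,t)$ for $i<j$ and, for each $i$, the profile $e\mapsto\dist_{G\setminus\{e_i,e\}}(s,t)$ on $E(H)$. Two failures outside $\pi$ leave the distance equal to $k$, so any pair of failures can be looked up in $O(\log n)$ time.

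\subsection{Known Algorithms}

\begin{lemma}[\cite{VWX22}; see also \cite{HT26b}]\label{lem:cubic}
2-FRP on a directed graph with $p$ vertices and nonnegative integer weights bounded by $n^{O(1)}$ can be solved deterministically and combinatorially in $\Ot(p^3)$ time.
\end{lemma}

\begin{lemma}[Knuth~\cite{Knu77}]\label{lem:knuth}
Consider variables with initial value $\infty$ and rules of the form $X\le w+\max\{X_1,\dots,X_p\}$, where $w\ge0$ and $\max\emptyset=0$. Repeatedly lowering the left side of a violated rule leads to values that satisfy all rules. These values can be computed in time nearly linear in the total size of the rules.
\end{lemma}

We also use dynamic trees~\cite{ST83}. They maintain a rooted forest under links and cuts, and report the depth of a vertex or its ancestor at a given depth, in logarithmic amortized time per operation.

\subsection{Basic Fact on Replacement Paths}

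The following standard fact is a weak form of the canonical paths of~\cite{VWX22}.

\begin{lemma}\label{lem:normal}
Let the failed edges be $e_i$ and $e_j$ with $i<j$, or $e_i$ and an edge of $H$, in which case put $j=i$. If $t$ remains reachable, then some shortest $s$--$t$ path has the form $\pi[0,a]\circ\tau\circ\pi[b,k]$, where $a\le i$, $b>j$, and $\tau$ lies in $H+\pi[i+1,j]$.
\end{lemma}

\begin{proof}
On any shortest path, let $v_a$ be the last vertex of $\pi[0,i]$, and let $v_b$ be the first later vertex of $\pi[j+1,k]$. Replace the parts before $v_a$ and after $v_b$ by subpaths of $\pi$.
\end{proof}

\section{Two Subroutines for a Single Failure}\label{sec:tools}

\subsection{Nested Sets of Sources}

The first subroutine solves up to $\Delta$ single source replacement paths instances, whose sets of sources are nested, for about the price of $\Delta$ BFSs. It uses a length-bounded form of dominator trees~\cite{LT79} and an amortization in the spirit of Even and Shiloach~\cite{ES81}.

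\begin{lemma}\label{lem:nested}
Let $D$ be an unweighted directed graph with $n_D$ vertices and $m_D$ edges, and let $R\subseteq V(D)$. Let $x_1,\dots,x_p$ be distinct vertices with integer offsets $o_1,\dots,o_p\in[1,\Delta]$, where $p\le\Delta$. For $i\le p$ and $r\in R$, consider the profile
\[
e\mapsto\min_{j\le i}\{o_j+\dist_{D\setminus e}(x_j,r)\},
\]
with values above $\Delta$ replaced by $\infty$. These profiles have size at most $\Delta$, and all of them can be computed deterministically in $\Ot((m_D+n_D)\Delta+|R|\Delta^2)$ time.
\end{lemma}

\begin{proof}
Subdivide every edge, and add a root $x_0$ with an edge of weight $2o_j$ to each $x_j$. An edge failure becomes the failure of a subdividing vertex, and only distances up to $2\Delta$ matter. We delete the edges $(x_0,x_p),(x_0,x_{p-1}),\dots$ one at a time. Let $d$ denote distance in the current graph, and let $a(v)=d(x_0,v)$.

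\paragraph*{The forests.}
For an integer $\delta\ge0$, let $C_\delta(x,v)$ be the set of vertices common to all $x$--$v$ walks of length at most $d(x,v)+\delta$. Put $C_\delta(v)=C_\delta(x_0,v)\setminus\{x_0\}$. The vertices of $C_\delta(v)$ lie on every shortest path to $v$, and we order them by $a$. If $x\in C_\delta(v)$, then $a(v)=a(x)+d(x,v)$ and
\begin{equation}\label{eq:chain}
C_\delta(v)=C_\delta(x)\cup C_\delta(x,v).
\end{equation}
Indeed, a walk to $v$ of length at most $a(v)+\delta$ splits at $x$ into two walks, each at most $\delta$ longer than a shortest one. This gives $\supseteq$. Conversely, let $y\ne x_0$ be in neither set on the right. A shortest path to $v$ misses $y$ before $x$ or misses it after $x$. Replacing the other part by a walk that avoids $y$ and is at most $\delta$ longer shows that $y\notin C_\delta(v)$.

In the forest $T_\delta$, the parent of $v$ is the second last vertex of $C_\delta(v)$, if there is one. By~\eqref{eq:chain}, $C_\delta(v)$ is the set of ancestors of $v$, including $v$. We call $a(v)+\delta$ the \emph{level} of the pair $(v,\delta)$. We store all parents at levels up to $2\Delta$, using dynamic trees.

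\paragraph*{Computing one parent.}
Suppose that all parents at levels below $a(v)+\delta$ are stored. For an edge $(u,v)$ of weight $w$, let $\delta_u=a(v)+\delta-w-a(u)$. Classifying walks by their last edge gives
\[
C_\delta(v)\setminus\{v\}=\bigcap_{(u,v):\ \delta_u\ge0}C_{\delta_u}(u),
\]
where $C_{\delta_u}(x_0)=\emptyset$. Each pair $(u,\delta_u)$ has a lower level, so membership in this intersection can be tested by one ancestor query per incoming edge.

Let $u_0$ precede $v$ on a shortest path, so that $\delta_{u_0}=\delta$. The intersection is contained in $C_\delta(u_0)$, and by~\eqref{eq:chain} it is closed under taking ancestors in $T_\delta$. Hence a binary search over the ancestors of $u_0$ finds the parent of $v$, or shows that it has none, in $\Ot(\deg v)$ amortized time.

\paragraph*{Handling a deletion.}
Let $\theta(v)$ be the smallest level in $[a(v),2\Delta]$ at which $v$ has no parent, or $2\Delta+1$ if there is no such level. The sets $C_\delta(v)$ shrink as $\delta$ grows, so $v$ has a stored parent exactly at the levels from $a(v)$ to $\theta(v)-1$. Primes refer to the graph after a deletion. The main observation is this:
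\begin{center}
if $a'(v)+\delta<\theta(v)$, then $v$ has the same parent in $T_\delta$ and in $T'_\delta$.
\end{center}
To see it, note that $a(v)\le a'(v)+\delta<\theta(v)$. So before the deletion, some vertex $x\notin\{x_0,v\}$ lies on all walks to $v$ of length at most $a'(v)+\delta$. Then $x$ belongs to both $C_\delta(v)$ and $C'_\delta(v)$. By~\eqref{eq:chain}, both parents are the second last vertex of $C_\delta(x,v)$. This set is unchanged, since no edge enters $x_0$. The observation also shows that $\theta'(v)\ge\theta(v)$.

After a deletion, we compute $a'$ by Dijkstra's algorithm and cut all parent pointers not covered by the observation. For each $v$, we then compute parents at the levels from $\max\{\theta(v),a'(v)\}$ upwards, until there is no parent or the level exceeds $2\Delta$. All vertices are processed together, in increasing order of level. The initial forests are built in the same way, starting from $\theta=0$.

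\paragraph*{Running time.}
A deletion causes at most $\theta'(v)-\theta(v)+1$ parent computations for $v$, which sums to $O(\Delta)$. Each cut is charged to an earlier link. So maintaining the forests takes $\Ot((m_D+n_D)\Delta)$ time.

To report a profile for $r$ with $a(r)\le2\Delta$, consider the at most $\Delta$ subdividing vertices $x$ on a shortest path to $r$. The distance to $r$ avoiding $x$ is $a(r)+\delta$ for the smallest $\delta$ with $x\notin C_\delta(r)$, and binary search finds this $\delta$ if the distance is at most $2\Delta$. This takes $\Ot(\Delta)$ time for each $i$ and $r$.
\end{proof}

\subsection{Prescribed Pairs}

With $n^{1/3}$ sources, the algorithm of~\cite{HI26} takes $\Ot(mn^{2/3}+n^{7/3})$ time. That would suffice for Theorem~\ref{thm:main} when $m\ge n^{5/3}$. For sparser graphs, we use the fact that only $\Ot(n)$ source--target pairs are needed.

\begin{lemma}\label{lem:pairs}
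Let $D$ be an unweighted directed graph with $O(n)$ vertices and $O(m+n)$ edges. Let $S$ be a set of $\Ot(n^{1/3})$ vertices, and let $\mathcal Q\subseteq S\times V(D)$ consist of $\Ot(n)$ pairs. The profiles $e\mapsto\dist_{D\setminus e}(x,y)$ for $(x,y)\in\mathcal Q$ can be computed with high probability in $\Ot(mn^{2/3}+n^2)$ time.
\end{lemma}

We prove the lemma by setting up rules for Lemma~\ref{lem:knuth}. Rules 1 and 2 below are essentially the auxiliary graph of~\cite{HI26}, which builds on~\cite{GJM20}. We can afford Rule 2 only for few targets, and Rules 3--5 make up for this. The maximum over an interval of failures in Rule 3 is related to the bottleneck values of Bernstein and Karger~\cite{BK09}.

\paragraph*{Paths and pivots.}
Write $d=\dist_D$ and $d_e=\dist_{D\setminus e}$. Let $P(x,y)$ be the shortest $x$--$y$ path whose vertex sequence, read backwards, is lexicographically smallest. Define $P_e(x,y)$ in the same way in $D\setminus e$. Subpaths of these paths are again paths of the same kind, and $P_e(x,y)=P(x,y)$ if $e\notin P(x,y)$. One BFS finds the tree of all paths $P(x,\cdot)$.

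Let $g=\lceil n^{1/3}\rceil$. For $\lambda=g,2g,4g,\dots$ up to $|V(D)|$, let $R_\lambda$ be a $\lambda$-sample of $V(D)$. It meets any $\lambda$ consecutive vertices of any path $P_e(x,y)$. Let $R$ be the union of $S$ and all these samples, so that $|R|=\Ot(n/g)$. We run a BFS from each vertex of $R$ and prepare the trees for ancestor and lowest common ancestor queries. We also add $S\times R$ to $\mathcal Q$, which then still has $\Ot(n)$ pairs.

Define the \emph{excess} $\eps(x,e,v)=d_e(x,v)-d(x,v)$ and the \emph{height} $h(e,v)=d(\tail(e),v)$. For $r\in R$, a vertex $v$ with $1\le d(r,v)\le g$, and $e\in P(r,v)$, let
\[
\eta(r,v,e)=\min\{d(r,u)+1 : (u,v)\in E(D),\ (u,v)\notin P(r,v),\ e\notin P(r,u)\}.
\]
Then $\eta(r,v,e)\ge d_e(r,v)$. For fixed $r$ and $v$, these values are prefix minima indexed by the lowest common ancestor of $u$ and $v$ in the tree of $r$. In particular, they are nonincreasing along $P(r,v)$, and they take $\Ot(\deg v+g)$ time.

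A \emph{block} of $P(x,v)$ is a subpath $J$ whose edges have exactly the heights $a2^b+1,\dots,(a+1)2^b$ for some integers $a,b\ge0$ with $(a+1)2^b\le g$. Its first vertex is $c_J$. Every subpath within the last $g$ edges splits into $O(\log n)$ blocks, and every edge lies in $O(\log n)$ blocks of the path.

\paragraph*{Variables.}
For $x\in S$ and $e\in P(x,v)$, we have a variable $Z(x,e,v)$ if $(x,v)\in\mathcal Q$ or $h(e,v)\le2g$. It will be an upper bound on $\eps(x,e,v)$. If $v$ is reachable from $x$ and $e\notin P(x,v)$, then $Z(x,e,v)$ denotes the constant $0$. There are two kinds of auxiliary variables for a block $J$:
\begin{itemize}
\item $Y(x,v,J)$ will bound $\eps(x,e,v)$ for all $e\in J$;
\item $X(v,J,e)$ will bound $\eps(x,e,v)$ for all $x\in S$ with $J\subseteq P(x,v)$.
\end{itemize}

\paragraph*{Rules.}
Rules with an undefined or infinite term are omitted. In Rules 3 and 4, the pair $(r,v)$ ranges over $r\in R$ and $1\le d(r,v)\le g$.
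\begin{enumerate}[label=Rule \arabic*:,leftmargin=*]
\item For each variable $Z(x,e,v)$ with $h(e,v)\le2g$ and each edge $(u,v)\ne e$,
\[Z(x,e,v)\le Z(x,e,u)+d(x,u)+1-d(x,v).\]
\item For $(x,y)\in\mathcal Q$ and $e\in P(x,y)$, let $r$ range over $R$ if $h(e,y)\le g$, and over $R_\lambda$ if $\lambda<h(e,y)\le2\lambda$. If $e\notin P(r,y)$, then
\[Z(x,e,y)\le Z(x,e,r)+d(x,r)+d(r,y)-d(x,y).\]
\item For $x\in S$, cut the common suffix of $P(x,v)$ and $P(r,v)$ into the part whose edges lie on $P(x,r)$ and the rest. Split each part into $O(\log n)$ blocks. For each of these blocks $J$,
\[Y(x,v,J)\le\max_{e\in J}Z(x,e,r)+d(x,r)+\max_{e\in J}\eta(r,v,e)-d(x,v).\]
\item Let $S(c,r)=\{x\in S: c\in P(x,r)\}$. For each block $J$ of $P(r,v)$ with $S(c_J,r)\ne\emptyset$ and $J\subseteq P(c_J,r)$, and for each $e\in J$,
\[X(v,J,e)\le\max_{x'\in S(c_J,r)}Z(x',e,r)+d(c_J,r)+\eta(r,v,e)-d(c_J,v).\]
\item For $x\in S$, each block $J$ of $P(x,v)$, and each $e\in J$,
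\[Z(x,e,v)\le Y(x,v,J)\qquad\text{and}\qquad Z(x,e,v)\le X(v,J,e).\]
\end{enumerate}
All additive constants are nonnegative by the triangle inequality.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
We first check that the variables stay upper bounds as intended. For Rules 1--3, this is the triangle inequality in $D\setminus e$, and Rule 5 is immediate. For Rule 4, let $x\in S$ with $J\subseteq P(x,v)$, and let $M$ be the maximum in the rule. If $e\in P(x,r)$, then $P(x,r)$ and $P(x,v)$ agree up to $e$, so $x\in S(c_J,r)$. Otherwise $d_e(x,r)=d(x,r)$. In both cases $d_e(x,r)\le d(x,c_J)+d(c_J,r)+M$. Now add $\eta(r,v,e)$ and subtract $d(x,v)=d(x,c_J)+d(c_J,v)$.

\paragraph*{The final values are exact.}
We prove $Z(x,e,y)\le\eps(x,e,y)$ for $(x,y)\in\mathcal Q$ and finite excess, by lexicographic induction on $(\eps(x,e,y),d(x,y))$. Let $e\in P(x,y)$ and $\rho=P_e(x,y)$. The excess is nondecreasing along $\rho$, and $d(x,\cdot)$ increases wherever the excess stays the same. So $Z(x,e,r)$ is exact for each $r\in R$ that precedes $y$ on $\rho$.

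Suppose that $\lambda<h(e,y)\le2\lambda$ for one of our scales $\lambda$. Then $|\rho|>\lambda$, and one of the $\lambda$ vertices preceding $y$ is some $r\in R_\lambda$. Since $d(r,y)<h(e,y)$, the path $P(r,y)$ avoids $e$, and Rule 2 gives the exact value.

Now let $h(e,y)\le g$, and let $r$ be the last vertex of $R$ before $y$ on $\rho$. Then $|\rho[r,y]|\le g$. If $e\notin P(r,y)$, Rule 2 applies again. Otherwise, let $v$ be the first vertex of $\rho[r,y]$ with $e\in P(r,v)$, and let $u$ be its predecessor, so that $\rho[r,u]=P(r,u)$. All vertices of $\rho[v,y]$ have height at most $2g$. By Rule 1, it is therefore enough to show that $Z(x,e,v)$ is exact. We may assume $e\in P(x,v)$. We may also assume $e\in P(x,u)$, since otherwise Rule 1 applies with $Z(x,e,u)=0$.

Let $z$ be the last vertex of $\rho[x,v]$ that lies on $P(x,\tail(e))$. Then $\rho[x,z]=P(x,z)$. We need two facts.
\begin{itemize}
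\item \emph{The vertex $r$ comes after $z$ on $\rho$.} Otherwise $r$ lies on $P(x,u)$ before $e$, and then $e\in P(r,u)$.
\item \emph{No interior vertex of $\rho[z,v]$ lies on $P(x,v)$.} Such a vertex would lie after $e$, and $\rho$ would follow $P(x,v)$ from there to $v$. The paths $P(x,v)$ and $P(r,v)$ agree from $e$ on, so again $e\in P(r,u)$.
\end{itemize}
Hence $\rho[z,v]$ shares no edge with $P(x,v)$. It follows that $\eta(r,v,e')\le|\rho[r,v]|$ for every edge $e'$ common to $P(x,v)$ and $P(r,v)$. Let $J$ be the block containing $e$ among those that Rule 3 uses for $x,r,v$.

\subparagraph*{Case 1: $z$ is at or before $c_J$.}
Then $\rho[x,r]$ avoids all edges of $J$, so $\eps(x,e',r)\le\eps(x,e,r)$ for all $e'\in J$. By induction, the maximum over $Z$ in Rule 3 is at most $\eps(x,e,r)$. Thus $Y(x,v,J)\le\eps(x,e,v)$, and Rule 5 finishes this case.

\subparagraph*{Case 2: $z$ is after $c_J$.}
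We claim that $J\subseteq P(x,r)$. If not, $J$ shares no edge with $P(x,r)$, by the way the blocks were chosen. Then $P(x,r)=\rho[x,r]$, but this path contains the first edge of $J$, a contradiction. So Rule 4 is present for $r,v,J,e$. For $x'\in S(c_J,r)$, the walk $P(x',c_J)\circ\rho[c_J,r]$ avoids $e$, and hence $\eps(x',e,r)\le\eps(x,e,r)$. Moreover,
\[
\eps(x,e,v)=\eps(x,e,r)+d(c_J,r)+|\rho[r,v]|-d(c_J,v)>\eps(x,e,r),
\]
because $c_J$ lies on $P(r,v)$ and $c_J\ne r$. So the induction hypothesis applies to every $(x',e,r)$. Rule 4 gives $X(v,J,e)\le\eps(x,e,v)$, and Rule 5 finishes the induction.

\paragraph*{Running time.}
The BFSs and the values $\eta$ take $\Ot(|R|(m+ng))$ time. Rule 1 has $O(|S|g(m+n))$ instances. Rule 2 has $g|R|+\sum_\lambda\lambda|R_\lambda|=\Ot(n)$ instances per pair of $\mathcal Q$. Rules 3, 4, and 5 have $\Ot(|S||R|n)$, $\Ot(|R|ng)$, and $\Ot(|S|ng)$ instances, respectively.

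It remains to shorten the maxima. For each $x\in S$ and $r\in R$, build a segment tree of auxiliary maximum variables on the list $Z(x,\cdot,r)$ along $P(x,r)$. For each $r$, the paths $P(x,r)$ with $x\in S$ form a tree directed towards $r$. Order $S$ by a depth-first traversal of this tree, so that each $S(c,r)$ is an interval. For each edge $e$ of the tree, build a segment tree on the variables $Z(x',e,r)$ with $x'\in S(\tail(e),r)$. These segment trees have total size $O(|S||R|n)$, and they express each maximum in Rules 3 and 4 by $O(\log n)$ variables.

Each rule is generated in polylogarithmic time from the stored trees; common suffixes are found by binary search. The total size is $\Ot(mn^{2/3}+n^2)$, so Lemma~\ref{lem:knuth} gives the claimed time.
\end{proof}

\section{Our Algorithm for 2-FRP}

As in earlier work, we distinguish whether one or both failures lie on $\pi$. Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:one} and~\ref{lem:both}.

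\subsection{One Failure on $\pi$}

\begin{lemma}\label{lem:one}
The profiles $e\mapsto\dist_{G\setminus\{e_i,e\}}(s,t)$ on $E(H)$, for all $i$, can be computed with high probability in $\Ot(mn^{2/3}+n^2)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, the distance for $(e_i,e)$ is the minimum of $a+|\tau|+k-b$ over $a\le i<b$ and paths $\tau$ from $v_a$ to $v_b$ in $H\setminus e$. Fix an optimal $\tau$ for each pair with finite distance. For every power of two $\mu\le n$, let $R_\mu$ be a $\mu$-sample of $V$, and let
\[
V_{\mu,q}=\{v:(q-2)\mu<\ell(v)<(q+3)\mu\}\qquad(q\ge0).
\]
For fixed $\mu$, a vertex lies in at most five of these sets. Suppose that $\mu\le|\tau|<2\mu$, and let $q=\lfloor i/\mu\rfloor$. Each vertex $v$ of $\tau$ satisfies $b-|\tau|\le\ell(v)\le a+|\tau|$. So $\tau$ lies in $V_{\mu,q}$, and it contains a vertex of $R_\mu$.

For each $\mu$, each $i$, and each $r\in R_\mu\cap V_{\mu,q}$ with $q=\lfloor i/\mu\rfloor$, we compute a profile $A_{\mu,i,r}$ of size $O(\mu)$ with two properties:
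\begin{enumerate}[label=(\alph*)]
\item $A_{\mu,i,r}(e)\ge\min_{a\le i}\{a+\dist_{H\setminus e}(v_a,r)\}$;
\item $A_{\mu,i,r}(e)\le a+|\tau'|$ for every $a\le i$ and every $v_a$--$r$ path $\tau'$ in $H[V_{\mu,q}]\setminus e$ with $|\tau'|<2\mu$.
\end{enumerate}
Symmetrically, we compute profiles $B_{\mu,i,r}$ for paths from $r$ to vertices $v_b$ with $b>i$, with $k-b$ in place of $a$. The answer for $i$ is then $\min_{\mu,r}(A_{\mu,i,r}+B_{\mu,i,r})$. For one $\mu$, there are $O(\mu|R_\mu|)=\Ot(n)$ pairs $(i,r)$, each handled in $\Ot(\mu)$ time. So forming all answers takes $\Ot(n^2)$ time.

\subparagraph*{Short detours: $\mu\le n^{2/3}$.}
For each $q$, apply Lemma~\ref{lem:nested} to $H[V_{\mu,q}]$ with $\Delta=5\mu$ and target set $R_\mu\cap V_{\mu,q}$. The sources are the vertices $v_a\in V_{\mu,q}$ with $a<(q+1)\mu$, in increasing order of $a$, with offsets $a-(q-2)\mu<3\mu$. Adding $(q-2)\mu$ to the resulting profiles gives (a) and (b). For the profiles $B$, use the reversed graph and the vertices $v_b\in V_{\mu,q}$ with $b>q\mu$, in decreasing order of $b$, with offsets $(q+3)\mu-b$. Over all $q$, this takes $\Ot((m+n)\mu+|R_\mu|\mu^2)=\Ot((m+n)\mu)$ time.

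\subparagraph*{Long detours: $\mu>n^{2/3}$.}
The samples $R_\mu$ of these scales have $\Ot(n^{1/3})$ vertices in total. A vertex $r\in R_\mu$ shares a set $V_{\mu,q}$ with $O(\mu)$ vertices of $\pi$, which gives $\Ot(n)$ pairs in total. Apply Lemma~\ref{lem:pairs} to these pairs in $H$ and in its reverse.

Let $A_{\mu,i,r}$ be the minimum of the profiles $e\mapsto a+\dist_{H\setminus e}(v_a,r)$ over the vertices $v_a\in V_{\mu,q}$ with $a\le i$ and $\dist_H(v_a,r)<2\mu$. It satisfies (a) and (b), and its size is less than $2\mu$. Taking prefix minima over $a$ yields these profiles in $\Ot(\mu^2)$ time per vertex $r$, and so in $\Ot(n\mu)$ time per scale. The profiles $B$ are symmetric.
\end{proof}

\subsection{Both Failures on $\pi$}

\begin{lemma}\label{lem:both}
The values $\dist_{G\setminus\{e_i,e_j\}}(s,t)$ for all $i<j$ can be computed with high probability in $\Ot(mn^{2/3}+n^2)$ time.
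\end{lemma}

The \emph{reduced length} of a walk from $x$ to $y$ is its length plus $\ell(x)-\ell(y)$. Reduced lengths are additive and nonnegative, and they vanish on $\pi$. We write $\rd_D$ for reduced distance in a subgraph $D$ of $G$. The $s$--$t$ distance in $D$ is $k+\rd_D(s,t)$.

\paragraph*{Windows.}
We iterate the modulo-layer hitting set of~\cite{HT26a}. Let $\Lambda_c=\{v:\ell(v)=c\}$ and $\Lambda'_c=\{v:\ell'(v)=c\}$. Start with $\mathcal M_1=\mathbb Z$. Given a residue class $\mathcal M_\lambda$ modulo $\lambda$, let $\mathcal M_{2\lambda}$ be the one of its two subclasses modulo $2\lambda$ with the smaller value of $\sum_c(|\Lambda_c|+|\Lambda'_c|)$. For $\mathcal M_\lambda$, this sum is at most $2n/\lambda$.

Let $\lambda_0$ and $\lambda_1$ be the smallest powers of two that are at least $\sqrt n$ and $n$, respectively. For each power of two $\lambda\in[\lambda_0,\lambda_1]$ and each $c\in\mathcal M_\lambda$ with $-\lambda<c<k+\lambda$, we define a \emph{window} of scale $\lambda$. It is the path $\gamma=\pi[c_-,c_+]$, where $c_-=\max\{c-\lambda,0\}$ and $c_+=\min\{c+\lambda,k\}$. Its \emph{slab}, its set of \emph{portals}, and its \emph{weight} are
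\[
V_c=\{v:|\ell(v)-c|\le\lambda\},\qquad
\partial=\Lambda_{c-\lambda}\cup\Lambda_c\cup\Lambda_{c+\lambda}\cup\Lambda'_c,\qquad
N=\lambda+|V_c|+\lambda|\partial|.
\]
Let $m_c$ be the number of edges of $G[V_c]$. The $O(n/\lambda)$ windows of one scale satisfy $\sum N=O(n)$ and $\sum m_c=O(m)$.

A pair $i<j$ \emph{straddles} a window if $c_-\le i<c\le j<c_+$. Every pair straddles some window or has both edges in a window of scale $\lambda_0$. Indeed, if $(i,j]$ misses $\mathcal M_{\lambda_0}$, the second alternative holds. Otherwise, take the largest $\lambda\le\lambda_1$ such that $(i,j]$ meets $\mathcal M_\lambda$. The interval contains only one element $c$ of $\mathcal M_\lambda$, so the pair straddles the window of $c$.

A window is \emph{heavy} if $\lambda=\lambda_0$ or $N\ge\lambda^{3/2}$, and \emph{light} otherwise. We solve all pairs inside heavy windows, and all straddling pairs of light windows.

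\paragraph*{Slab searches.}
The portals of all windows together form a set of $O(\sqrt n)$ vertices. We run a BFS in $H$ from and to each of them.

A path between two vertices of $V_c$ that leaves $V_c$ contains a portal, because $\ell$ increases by at most one per edge. Take the graph $H[V_c]$, add the portals, and join each portal to and from every vertex of $V_c\cup\partial$ by an edge weighted with the distance in $H$. The resulting graph preserves all distances of $H$ within $V_c\cup\partial$. So for any subpath $\gamma'$ of $\gamma$, Dijkstra's algorithm finds the distances in $H+\gamma'$ from, or to, one vertex of $V_c\cup\partial$ and all other vertices of this set. We call this a \emph{slab search}. It takes $\Ot(m_c+N^2/\lambda)$ time.

\subsubsection{Edge Pairs in a Heavy Window}

Here we use the kernel of~\cite[Section 4.2.1]{HT26a}. Its vertices are those of $\gamma$ and new copies of $s$ and $t$. It contains the edges of $\gamma$, subdivided to avoid parallel edges, with all weights doubled to keep them integral. It also contains an edge for each distance in $H$ between vertices of $\gamma$. Finally, it has edges from the copy of $s$ and to the copy of $t$, representing distances in $G\setminus E(\gamma)$.

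The kernel preserves the $s$--$t$ distance under any two failures on $\gamma$. Indeed, each surviving kernel edge represents a surviving walk. Conversely, between its first and last edges on $\gamma$, the path of Lemma~\ref{lem:normal} stays in $H+\gamma$.

Building the kernel takes $O(\lambda)$ slab searches and two BFSs. With Lemma~\ref{lem:cubic}, the window costs $\Ot(\lambda m_c+N^2+m+\lambda^3)$ time. A heavy window has $\lambda=O(n^{2/3})$ and $\lambda^3=O(nN)$, and each scale has $O(\sqrt n)$ windows. So all heavy windows take $\Ot(mn^{2/3}+n^2)$ time.

\subsubsection{Edge Pairs Straddling a Light Window}

Fix a light window with $0<c<k$, and put $\nu=N/\sqrt\lambda$. From $\lambda\le N<\lambda^{3/2}$, we get
\begin{equation}\label{eq:nu}
\nu\le\min\{\lambda,N^{2/3}\},\qquad |\partial|\le N/\lambda\le\sqrt\nu,\qquad N\le\nu^2,\qquad \lambda\nu^2=N^2.
\end{equation}
In particular, $\Ot(\nu)$ slab searches take $\Ot(m_cN^{2/3}+N^2)$ time. Let $Z=V(\gamma)\cup\partial$, so that $|Z|=O(\lambda)$.

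The difficult replacement paths first use edges of $\pi[c,j]$ and then go back to use edges of $\pi[i+1,c]$. Joining the two parts is a min-plus product, which we denote by $\star$. Computing it directly would take $\lambda^3$ time. The next lemma gives the factors enough structure to reduce this to $\Ot(N^2)$.

\begin{lemma}\label{lem:factor}
In $\Ot(m_cN^{2/3}+N^2)$ time, we can compute an index $b(u)\in[c,c_+]$ and a number $\kappa(u)$ for each $u\in\partial$, and matrices $F_0,F_1,F_2$, such that the following holds with high probability. The matrix $F=\min\{F_0,F_1\star F_2\}$ has one row for each portal and each index in $[c,c_+)$, and one column for each $z\in Z$.
\begin{enumerate}[label=(\arabic*)]
\item Each column of $F_0$ has $O(\nu)$ finite entries. The matrix $F_1$ has $\Ot(\nu)$ columns and $\Ot(\nu^2)$ finite entries.
\item For $u\in\partial$, $z\in Z$, and $c\le j<c_+$, put $G_j=(H+\pi[c,k])\setminus e_j$ and
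\[
U_j(u,z)=\min\Bigl\{F(u,z),\ \kappa(u)+\min_{b(u)\le y\le j}F(y,z)\Bigr\}.
\]
Then $\min\{\rd_{G_j}(u,z),\rd_{G_j}(u,t)\}\le U_j(u,z)\le\rd_{H+\pi[c,j]}(u,z)$.
\end{enumerate}
\end{lemma}

The lower bound in (2) allows $U_j(u,z)$ to underestimate the distance to $z$, but only when $t$ itself can be reached at no greater cost.

\begin{proof}
Write $H_b=H+\pi[c,b]$. For $r\in V_c\cup\partial$, let $b(r)$ be an index $y\in[c,c_+]$ that minimizes $\rd_H(r,v_y)$, and let $\kappa(r)$ be the minimum. For $y\in[c,c_+]$, we choose $b(v_y)=y$. The following is immediate from the definition.
\begin{itemize}
\item[$(*)$] A walk from $r$ in $H_{c_+}$ that visits $\pi[c,c_+]$ has reduced length at least $\kappa(r)$.
\end{itemize}

\paragraph*{Construction.}
The \emph{corners} are $c$, $c_+$, and the indices $b(u)$ for $u\in\partial$. For $c\le y<c_+$, let $\prev(y)$ be the largest corner that is at most $y$, and let $\nxt(y)$ be the smallest corner larger than $y$. The \emph{terminals} are the portals and the vertices $v_b$ for corners $b$. There are $O(N/\lambda)$ of them. Put $\beta=\lceil\sqrt\lambda\rceil$. The \emph{pivots} are the terminals together with a $\beta$-sample of $V_c$. There are $\Ot(\nu)$ of them.

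Each pivot $r$ gives two rows of $F_2$, the second only if $b(r)<c_+$:
\[
F_2((r,1),z)=\rd_{H_{b(r)}}(r,z),\qquad F_2((r,2),z)=\rd_{H_{\nxt(b(r))}}(r,z).
\]
These rows, together with $b(r)$ and $\kappa(r)$, take three slab searches per pivot.

Next we define labels $\omega(y,v)$ for $c\le y<c_+$. If $v$ is a terminal, let $\omega(y,v)=\rd_{H_{\prev(y)}}(v_y,v)$. This takes one reverse slab search per terminal and corner, and so $O(\nu)$ searches by~\eqref{eq:nu}.

For the other vertices $v\in V_c$, we record only short paths, as in the treatment of short detours in~\cite{RZ12}. For each corner $b<c_+$ and each $0\le h\le\beta$, find the smallest $y\in[b,\nxt(b))$ such that $H_b[V_c]$ has a walk from $v_y$ to $v$ with at most $h$ edges. If there is one, lower $\omega(y,v)$, which is initially $\infty$, to $y+h-\ell(v)$. Dynamic programming over $h$ takes $O(\beta(m_c+N))$ time per corner, and so $O(\nu(m_c+N))$ time in total. Each such vertex $v$ receives $O(\nu)$ finite labels.

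Finally, define the following entries, and let all others be $\infty$:
\begin{align*}
F_0(y,z)&=\omega(y,z) &&\text{if $z\in Z$ is not a terminal,}\\
F_1(y,(r,1))&=\omega(y,r) &&\text{for each pivot $r$,}\\
F_1(y,(r,2))&=\omega(y,r) &&\text{for each pivot $r$ with $b(r)<\prev(y)$,}\\
F_1(u,(u,1))&=0 &&\text{for each portal $u$.}
\end{align*}
The terminals contribute $O(\lambda\cdot N/\lambda)=O(\nu^2)$ finite entries to $F_1$, and the other pivots contribute $\Ot(\nu^2)$. This proves (1) and the running time.

\paragraph*{The lower bound.}
For every pivot $r$, we have $F_2((r,1),z)\ge\min\{\rd_{G_j}(r,z),\rd_{G_j}(r,t)\}$. This is clear if $b(r)\le j$, or if the underlying path lies in $H$. Otherwise, $(*)$ shows that the entry is at least $\kappa(r)$, and $\kappa(r)\ge\rd_{G_j}(r,t)$ because $\pi[b(r),k]$ is intact.

All other quantities in $U_j(u,z)$ are upper bounds on reduced lengths of walks in $G_j$. A label in row $y\le j$ uses only $H_y$. The row $(r,2)$ is used only when $\nxt(b(r))\le\prev(y)\le j$. Also, $\rd_{G_j}(u,v_y)\le\kappa(u)$ for $b(u)\le y\le j$. The lower bound now follows from the triangle inequality.

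\paragraph*{The upper bound.}
Take a shortest $u$--$z$ path in $H_j$. If it has no vertex on $\pi[b(u),j]$, then it lies in $H_{b(u)}$, and $F(u,z)$ is at most its reduced length. Otherwise, let $v_y$ be its last vertex on $\pi[b(u),j]$, and put $b=\prev(y)\ge b(u)$. The part up to $v_y$ has reduced length at least $\kappa(u)$ by $(*)$, and the rest lies in $H_b$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\min_{b\le y'\le y}F(y',z)\le\rd_{H_b}(v_y,z).
\end{equation}
We choose a shortest $v_y$--$z$ path $Q$ in $H_b$ and a pivot $r$ on it as follows.
\begin{itemize}
\item Suppose that some shortest path visits $v_{b'}$ for a corner $b'<b$. Choose $Q$ and $b'$ with $b'$ as large as possible, and let $r=v_{b'}$.
\item Otherwise, fix any shortest path $Q$, independently of the sample. If it contains a terminal, let $r$ be one. If it does not, then it stays in $V_c$. If moreover $|Q|\le\beta$, then $F_0$ already gives~\eqref{eq:goal}. If $|Q|>\beta$, let $r$ be a pivot among its first $\beta$ vertices.
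\end{itemize}
By the definition of the labels, there is $y'\in[b,y]$ such that $\omega(y',r)$ is at most the reduced length of $Q[v_y,r]$. If $b(r)\ge b$, then $Q[r,z]$ lies in $H_{b(r)}$, and the row $(r,1)$ gives~\eqref{eq:goal}.

Suppose that $b(r)<b$, and put $b''=\nxt(b(r))\le b$. Assume that $Q[r,z]$ uses an edge $e_x$ with $b''\le x<b$. Replace $Q[r,v_x]$ by a shortest path in $H$ from $r$ to $v_{b(r)}$, followed by $\pi[b(r),x]$. By $(*)$, we obtain another shortest path in $H_b$. It visits $v_{b''}$, where $b''$ is a corner with $b(r)<b''<b$. This contradicts the choice of $Q$ in both cases above. Hence $Q[r,z]$ lies in $H_{b''}$, and the row $(r,2)$ gives~\eqref{eq:goal}.
\end{proof}

The proof remains valid for the reversed graph and the reversed path $\pi$, with $k-\ell$ in place of $\ell$ and the same slab and portals. This gives a matrix $F'=\min\{F'_0,F'_2\star F'_1\}$ of the transposed form. It defines values $U'_i(z,w)$ for $c_-\le i<c$, $z\in Z$, and $w\in\partial$. With $G'_i=(H+\pi[0,c])\setminus e_i$, they satisfy
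\[
\min\{\rd_{G'_i}(z,w),\rd_{G'_i}(s,w)\}\le U'_i(z,w)\le\rd_{H+\pi[i+1,c]}(z,w).
\]

\paragraph*{The two ends of the path.}
As in~\cite{HT26a}, we cut the replacement path where it first and last meets a small layer. For $u\in\Lambda_c$, let $A_i(u)$ be the minimum reduced length of a path from $\Lambda_{c_-}$ to $u$ that avoids $e_i$ and stays in $\{v:c_-\le\ell(v)\le c\}$. For $w\in\Lambda'_c$, consider the paths from $w$ to $\Lambda'_{c_+}$ that avoid $e_j$ and stay in $\{v:c\le\ell'(v)\le c_+\}$. Extend each of them by a shortest path to $t$ in $G$, and let $B_j(w)$ be the minimum reduced length of the result.

For a straddling pair, these paths avoid both failures. So does a shortest path from $s$ to any vertex of $\Lambda_{c_-}$, and it has reduced length zero. Thus $A_i(u)$ and $B_j(w)$ are reduced lengths of surviving walks from $s$ to $u$ and from $w$ to $t$.

To compute $A$, take the disjoint union of the induced subgraphs in its definition, over all light windows of one scale. Add one source with an edge to each vertex of the bottom layer of each subgraph, and apply Lemma~\ref{lem:pairs}. The computation of $B$ is symmetric. This takes $\Ot(mn^{2/3}+n^2)$ time over all scales.

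\begin{lemma}\label{lem:formula}
For a straddling pair $i<j$, the reduced $s$--$t$ distance in $G\setminus\{e_i,e_j\}$ is the minimum, over $u\in\Lambda_c$ and $w\in\Lambda'_c$, of
\[
A_i(u)+\min\Bigl\{\min_{z\in Z}\bigl(U_j(u,z)+U'_i(z,w)\bigr),\ \min_{i<p\le c}U_j(u,v_p)+\min_{c\le q\le j}U'_i(v_q,w)\Bigr\}+B_j(w).
\]
\end{lemma}

\begin{proof}
Both $G_j$ and $G'_i$ are subgraphs of $G\setminus\{e_i,e_j\}$, and all quantities are nonnegative. Consider one term. If its value $U_j$ is at least $\rd_{G_j}(u,t)$, then $A_i(u)+U_j$ is already at least the true distance. The same holds for $U'_i+B_j(w)$ if $U'_i\ge\rd_{G'_i}(s,w)$. Otherwise, both values are upper bounds on the corresponding reduced distances. Since $\pi[p,q]$ is intact and has reduced length zero, the term is again at least the true distance.

Conversely, let $\rho$ be the path of Lemma~\ref{lem:normal}. Let $u$ be its first vertex in $\Lambda_c$, and let $w$ be its last vertex in $\Lambda'_c$. Since $\ell'(u)\le c$, the vertex $w$ is not before $u$. The subpath $\rho[u,w]$ lies in $H+\pi[i+1,j]$.

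After its last visit to $\Lambda_{c_-}$, the path $\rho[s,u]$ stays in the layers allowed for $A_i(u)$. Up to its first visit to $\Lambda'_{c_+}$, the path $\rho[w,t]$ stays in those allowed for $B_j(w)$. So $A_i(u)$ and $B_j(w)$ are at most the reduced lengths of these two subpaths.

Call the edges of $\pi[i+1,c]$ \emph{left} and those of $\pi[c,j]$ \emph{right}. If no left edge precedes a right edge on $\rho[u,w]$, let $z$ be the tail of the first left edge, or $z=w$ if there is none. Then $\rho[u,z]$ has no left edge and $\rho[z,w]$ has no right edge, so the first inner term is at most the reduced length of $\rho[u,w]$. Otherwise, let $v_p$ be the tail of the first left edge, and let $v_q$ be the head of the last right edge. The subpaths $\rho[u,v_p]$ and $\rho[v_q,w]$ do not overlap, and the second inner term is small enough for the same reason.
\end{proof}

\paragraph*{Running time.}
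We compute $F\star F'$ as the minimum of the four matrices
\[
F_0\star F'_0,\qquad
F_1\star(F_2\star F'_0),\qquad
(F_0\star F'_2)\star F'_1,\qquad
F_1\star\bigl((F_2\star F'_2)\star F'_1\bigr).
\]
In the first product, each of the $O(\lambda)$ vertices $z$ contributes $O(\nu^2)$ pairs of finite entries. By Lemma~\ref{lem:factor}(1), every other product takes $\Ot(\lambda\nu^2)$ time as well, when we iterate only over finite entries. So does writing out $F$ and $F'$. By~\eqref{eq:nu}, this is $\Ot(N^2)$.

Fix $u$ and $w$. The first inner term of Lemma~\ref{lem:formula} is a minimum of entries of $F\star F'$, shifted by offsets that depend only on the row and the column. The rows are $u,b(u),b(u)+1,\dots,j$, which form a prefix of a fixed sequence, and the columns are symmetric. Two-dimensional prefix minima therefore give this term for all $(i,j)$ in $O(\lambda^2)$ time. The tables $U_\cdot(u,\cdot)$ and $U'_\cdot(\cdot,w)$ and the second inner term also take $O(\lambda^2)$ time, by running minima. Over all $u$ and $w$, this is $O(|\partial|^2\lambda^2)=O(N^2)$.

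Apart from the computation of $A$ and $B$, a light window thus costs $\Ot(m_cN^{2/3}+N^2)$ time. Summing over the windows of each of the $O(\log n)$ scales gives $\Ot(mn^{2/3}+n^2)$. This proves Lemma~\ref{lem:both} and Theorem~\ref{thm:main}.

\section{A Matching Lower Bound}

We adapt the approach of~\cite{VWX22} to all densities. Two failures select one of $n^{2/3}$ vertices, as in the lower bound for dual-failure BFS structures~\cite{Par15}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under the conjecture, combinatorial triangle detection in a tripartite graph with parts $A,B,C$ of size $N$ requires $N^{3-o(1)}$ time~\cite{VW18}. Put $n=N^{2/\alpha}$ and $q=\lfloor n^{1/3}\rfloor$, so that $q^2\le N\le n$. Split $A$ into $O(N/q^2)$ groups of $q^2$ vertices, padding with isolated vertices. For each group, index its vertices by pairs $(a,b)$ with $0\le a,b<q$, and build the following graph.

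The \emph{core} consists of $B$, $C$, and two copies $z_{a,b}$ and $z'_{a,b}$ of each vertex of the group. The edges of the input are directed from the copies $z$ to $B$, from $B$ to $C$, and from $C$ to the copies $z'$. Add a path $s=v_0,\dots,v_q=t$ and, for each $a$, a path $p_{a,0},\dots,p_{a,q}$. Finally, add paths with new interior vertices and the following lengths:
\begin{align*}
v_a\to p_{a,0}&:\ (q+1)(q-a), & p_{a,q}\to v_{a+1}&:\ (q+1)(a+1),\\
p_{a,b}\to z_{a,b}&:\ 2(q-b), & z'_{a,b}\to p_{a,b+1}&:\ 2(b+1).
\end{align*}
The graph has $O(n)$ vertices and $O(N^2)=O(n^\alpha)$ edges. Without core edges, the distance from $s$ to $z_{a,b}$ is $q^2+3q-(qa+b)$, and the distance from $z'_{a,b}$ to $t$ is $3q+1+(qa+b)$.

Let $(v_a,v_{a+1})$ and $(p_{a,b},p_{a,b+1})$ fail. The two routes just measured survive, and every $s$--$t$ path must use the core. It first enters the core at some $z_{a',b'}$ with $qa'+b'\le qa+b$. It last leaves the core at some $z'_{a'',b''}$ with $qa''+b''\ge qa+b$. It uses at least three edges in between. So the $s$--$t$ distance is at least $q^2+6q+4$, with equality if and only if the vertex $(a,b)$ lies in a triangle.

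An $O(n^{\alpha+2/3-\epsilon})$-time algorithm for 2-FRP would therefore detect triangles in time
\[
O(N/q^2)\cdot O(N^2n^{2/3-\epsilon}+N^2)=O(N^3n^{-\epsilon}+N^3n^{-2/3}),
\]
which is truly subcubic in $N$.
\end{proof}

For the output size, take a path with $k$ edges and give each edge its own bypass of length two. This graph has $O(k)$ edges. Each of the $\binom k2$ pairs of failures on the path yields distance $k+2$, while a single failure on it yields $k+1$.

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the combinatorial complexity of 2-FRP on unweighted directed graphs at every density, up to $n^{o(1)}$ factors and under the combinatorial BMM conjecture.

Our algorithm is Monte Carlo, and we do not know how to match its running time deterministically. Randomness is used only to sample pivots in Lemmas~\ref{lem:pairs}, \ref{lem:one}, and~\ref{lem:factor}. The lower bound does not apply to algorithms that use fast matrix multiplication, and it remains open how far below $n^{8/3}$ they can go.

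\end{document}
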